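\documentclass{amsart}

\usepackage{amssymb, mathtools}

\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\HSP}{\mathsf{HSP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Mal'tsev products of varieties of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mal'tsev product $\mcV\circ\mcW$ of two varieties of lattices need not be a variety. We show that, unless $\mcW$ consists of all lattices, it is a variety exactly when $\mcV$ is closed under glued sums indexed by members of $\mcW$. We deduce that all products $\mcV\circ\mcW$ are varieties as soon as $\mcV\circ\mcV$ is one, and that it is undecidable whether the product of two finitely based lattice varieties is a variety. We also prove a lattice counterpart of the Neumann--Shmel'kin theorem. If two varieties are multiplied by taking the variety generated by their product, then the nontrivial varieties other than the variety of all lattices form an absolutely free groupoid.
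\end{abstract}

\maketitle

\section{Introduction}

This paper takes up, for lattices, the question studied by Penza and Romanowska in~\cite{PR1} and~\cite{PR2}: when is the Mal'tsev product of two varieties again a variety?

Let $\mcV$ and $\mcW$ be subvarieties of the variety $\mcL$ of all lattices. Their \emph{Mal'tsev product} (relative to $\mcL$) is the class $\mcV\circ\mcW$ of lattices having a homomorphism onto a member of $\mcW$ with all fibres in $\mcV$. Write $\varrho_\mcW$ for the \emph{$\mcW$-replica congruence} of a lattice, the least congruence with quotient in $\mcW$. Then
\begin{equation}\label{E:prod}
\mcV\circ\mcW=\{G\in\mcL\mid(\forall a\in G)\ (a/\varrho_\mcW\in\mcV)\}.
\end{equation}
This class is closed under sublattices and direct products~\cite{M67}, so the variety it generates is
\[
\mcV\cdot\mcW\coloneqq\mathsf{H}(\mcV\circ\mcW).
\]

Mal'tsev modelled his definition on the product of varieties of groups, which has two basic properties (see~\cite[Ch.~2]{N67}). First, it is always a variety. Second, by the theorem of B.~H., H. and P.~M.~Neumann and of Shmel'kin, the nontrivial varieties other than the variety of all groups form a free semigroup. We determine what becomes of both properties for lattices. Call a variety of lattices \emph{proper} if it is nontrivial and different from $\mcL$.

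For proper $\mcV$ and $\mcW$, the product $\mcV\circ\mcW$ turns out to be a variety precisely when $\mcV$ contains every lattice glued from $\mcV$-lattices along a member of $\mcW$. This condition depends on $\mcW$, holds simultaneously for all $\mcW$ for continuum many $\mcV$, and cannot be replaced by an algorithmic test. The second property survives with the free semigroup replaced by a free groupoid: a product $\mcV\cdot\mcW$ of proper varieties determines both of its factors.

The plan of the paper is the following. Section~\ref{S:summary} reviews earlier work and states the results that we quote. Section~\ref{S:covers} sets up glued sums and the construction used in the main proofs. The necessary and sufficient condition is Theorem~\ref{T:main} of Section~\ref{S:main}. Its consequences, including undecidability, are drawn in Section~\ref{S:cons}. Section~\ref{S:nonmod} shows that a proper variety satisfying the condition for some proper $\mcW$ is modular. The factorization theorem, Theorem~\ref{T:free}, is proved in Section~\ref{S:free}.

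Unless stated otherwise, all varieties are varieties of lattices. Those of distributive and of modular lattices are denoted by $\mcD$ and $\mcM$. We write $\two$, $N_5$ and $M_3$ for the two-element chain, the pentagon and the diamond, and $\chi_X$ for the characteristic function of a set $X$. A lattice is \emph{bounded} if it has $0$ and $1$. Every finite subset of a lattice lies in an interval, so a lattice belongs to a variety whenever all its intervals do. Standard facts of lattice theory, such as J\'onsson's Lemma, can be found in~\cite{G11}.

\section{A summary of earlier results}\label{S:summary}

For products formed in the class of all algebras of a given type, the main theorem of Penza and Romanowska reads as follows when the second factor is idempotent.

\begin{theorem}\cite[Cor.~5.1]{PR2}
Let $\mcV$ and $\mcW$ be varieties of algebras of one type, with $\mcW$ idempotent. Suppose that, for some terms $f$ and $g$, the identities $f(x,y,y)=x$ and $g(x,x,y)=y$ hold in $\mcV$, and $f(x,x,y)=g(x,x,y)$ holds in $\mcW$. Then the Mal'tsev product of $\mcV$ and $\mcW$ is a variety.
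\end{theorem}

These hypotheses make $f$ a Mal'tsev term of $\mcV\cap\mcW$. Hence they never hold for two nontrivial varieties of lattices. The classical sufficient condition for lattices is of a different kind. A lattice is a (Hall--Dilworth) \emph{gluing} of $I$ and $F$ if it is the union of an ideal $I$ and a filter $F$ with $I\cap F\neq\varnothing$.

\begin{theorem}\cite{GK85}\label{T:GK}
If $\mcV$ is closed under gluing, then $\mcV\circ\mcD$ is a variety.
\end{theorem}

Herrmann~\cite{He73} introduced sums glued along a lattice of finite length and showed that they preserve modularity. Day and Herrmann~\cite{DH88} developed covers as a common framework for gluing, tolerances and Mal'tsev products. Our definitions are adapted from these papers. We claim no novelty for Lemma~\ref{L:H}, for the easy implication (b)$\Rightarrow$(a) of Theorem~\ref{T:main}, or for the local character of modularity in Proposition~\ref{P:mod}. Nonmodular first factors were studied by Harrison~\cite{Ha88}, to whom we credit Theorem~\ref{T:nonmod}; we give a short proof that does not rely on his paper. The multiplication of prevarieties of lattices was investigated by Lender~\cite{L75,L78}. To the best of our knowledge, the necessity in Theorem~\ref{T:main} for arbitrary $\mcW$, and Theorems~\ref{T:square}, \ref{T:undec} and~\ref{T:free}, are new.

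We shall need Day's doubling construction. For a convex subset $C$ of a lattice $S$, the lattice $S[C]$ has universe $(S\setminus C)\cup(C\times\two)$. One has $\xi\le\eta$ if this holds for the projections of $\xi$ and $\eta$ to $S$, except when $\xi\in C\times\{1\}$ and $\eta\in C\times\{0\}$. The projection onto $S$ is a homomorphism. Let $\mcB$ be the class of lattices obtained from the one-element lattice by finitely many doublings of intervals.

\begin{theorem}\cite{D77,D79}, \cite[Ch.~II]{FJN}\label{T:Day}
The class $\mcB$ generates the variety $\mcL$. It is closed under sublattices and finite products, and its members are semidistributive.
\end{theorem}

By meet semidistributivity, if $q$ covers $p$ in a member of $\mcB$, then
\begin{equation}\label{E:prime}
\chi_{[q,1]}\colon[p,1]\to\two\ \text{ is a surjective homomorphism.}
\end{equation}

Two results of Freese are used in Section~\ref{S:cons}.

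\begin{theorem}\cite{F79}\label{T:proj}
For each prime $p$, the subspace lattice $P_p$ of $\mathbb{F}_p^4$ is projective in $\mcM$.
\end{theorem}

\begin{theorem}\cite{F80}\label{T:Freese}
There are a modular lattice $F$ of finite length and a computable sequence of identities $\varepsilon_n$, such that each $\varepsilon_n$ either holds in $\mcM$ or fails in $F$, and the set $\{n\mid\mcM\models\varepsilon_n\}$ is not recursive.
\end{theorem}

\noindent This is the form in which the proof in~\cite{F80} gives the unsolvability of the word problem for free modular lattices. There $F$ is a gluing of two subspace lattices over skew fields, and $\varepsilon_n$ expresses the triviality of the $n$th word in a finitely presented group.

\section{Glued sums and inflations}\label{S:covers}

\begin{definition}
Let $S$ and $G$ be lattices. An \emph{$S$-cover} of $G$ is a family $(G_s)_{s\in S}$ of nonempty subsets of $G$, called \emph{blocks}, whose union is $G$, and such that
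\begin{equation}\label{E:cover}
x\in G_s,\ y\in G_t\ \Longrightarrow\ x\vee y\in G_{s\vee t},\ \ x\wedge y\in G_{s\wedge t}.
\end{equation}
It is a \emph{$(\mcV,\mcW)$-cover} if all blocks belong to $\mcV$ and $S\in\mcW$. We write $x\sim y$ if $x$ and $y$ lie in a common block. The cover is \emph{connected} if the transitive closure of $\sim$ is $G^2$. It is \emph{short} if $S$ and $G$ are bounded and $G_0\cap G_1\neq\varnothing$.

A lattice with a connected $(\mcV,\mcW)$-cover is a \emph{$\mcW$-glued sum of $\mcV$-lattices}. A lattice with a short one is a \emph{short} $\mcW$-glued sum of $\mcV$-lattices.
\end{definition}

The relation $\sim$ is reflexive, symmetric, and compatible with joins and meets. A connected $\two$-cover is the same thing as a gluing.

Following~\cite{PR1}, let $\varrho^0_\mcW$ be the set of pairs $(p(\mathbf d),q(\mathbf d))$, where $\mcW\models p=q$ and $\mathbf d$ is a list of elements of the lattice in question. If that lattice is not in $\mcW$, then $\varrho^0_\mcW$ contains a pair $a<b$, because $p,q$ may be replaced by $p\wedge q,\,p\vee q$.

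\begin{lemma}\label{L:basic}
Let $(G_s)$ be an $S$-cover of $G$.
\begin{itemize}
\item[(a)] The blocks are convex sublattices. If $S$ and $G$ are bounded, then $0\in G_0$ and $1\in G_1$. A short cover is connected.
\item[(b)] If the cover is connected and $a\le b$, then there is a \emph{path} from $a$ to $b$, that is, a chain $a=c_0\le\dots\le c_n=b$ with $c_{i-1}\sim c_i$ for all $i$.
\item[(c)] If $S\in\mcW$ and $(a,b)\in\varrho^0_\mcW$, then $a\sim b$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $a\le x\le b$ with $a,b\in G_s$ and $x\in G_t$. Then $x=(x\vee a)\wedge b$ lies in $G_{(t\vee s)\wedge s}=G_s$. In the bounded case, $0=0\wedge y\in G_0$ for any $y\in G_0$, and dually. If $c\in G_0\cap G_1$, then $x\sim x\vee c\sim1$ for every $x$.

(b) Given $a=x_0\sim\dots\sim x_n=b$, put $c_i\coloneqq(x_0\vee\dots\vee x_i)\wedge b$.

(c) If $d_i\in G_{s_i}$, then $p(\mathbf d)$ and $q(\mathbf d)$ lie in the block with index $p(\mathbf s)=q(\mathbf s)$.
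\end{proof}

\begin{lemma}\label{L:H}
A lattice belongs to $\mcV\cdot\mcW$ if and only if it has a $(\mcV,\mcW)$-cover.
\end{lemma}
\begin{proof}
If $G$ is a homomorphic image of $K$, and $K$ maps onto $S\in\mcW$ with fibres in $\mcV$, then the images of these fibres form a $(\mcV,\mcW)$-cover of $G$. Conversely, given such a cover, the sublattice $\{(s,x)\mid x\in G_s\}$ of $S\times G$ lies in $\mcV\circ\mcW$ and maps onto $G$.
\end{proof}

\begin{proposition}\label{P:short}
If $\mcV$ contains all short $\mcW$-glued sums of $\mcV$-lattices, then it contains all $\mcW$-glued sums of $\mcV$-lattices.
\end{proposition}
\begin{proof}
We show by induction on $n$ that, for every $(\mcV,\mcW)$-cover $(G_s)$, an interval $[a,b]$ with a path of length $n$ from $a$ to $b$ belongs to $\mcV$. By Lemma~\ref{L:basic}(b), this suffices.

For $n\le2$ we have $a\le c\le b$, with $a,c\in G_s$ and $c,b\in G_t$. Then $a,c\in G_{s\wedge t}$ and $c,b\in G_{s\vee t}$, so we may assume that $s\le t$. If $x\in[a,b]\cap G_r$, then $x=(x\vee a)\wedge b\in G_{(r\vee s)\wedge t}$. If $r\in[s,t]$ and $y\in G_r$, then $c=(y\vee c)\wedge c\in G_{(r\vee s)\wedge t}=G_r$. Hence the sets $G_r\cap[a,b]$, for $r\in[s,t]$, form a short $(\mcV,\mcW)$-cover of $[a,b]$. Thus $[a,b]\in\mcV$.

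For $n>2$, enlarge the blocks to
\[
G'_s\coloneqq\{x\mid y\le x\text{ and }y\sim x\text{ for some }y\in G_s\}.
\]
This is a cover, since $\le$ and $\sim$ are compatible relations. If $x_1,\dots,x_k\in G'_s$ have witnesses $y_1,\dots,y_k$, then $\bigwedge y_i\le\bigvee y_i\le\bigvee x_i$ is a path in the old cover. So the $x_i$ lie in an interval belonging to $\mcV$, and therefore $G'_s\in\mcV$. The ends of an old path of length two lie in one new block. Hence the induction hypothesis applies to the new cover.
\end{proof}

The next construction is a variant of doubling, which we call \emph{inflation}.

\begin{lemma}\label{L:infl}
Let $S$ and $A$ be lattices, and let $\lambda,\mu\colon S\to A$ be order-preserving maps with $\lambda\le\mu$. Then
\[
S[\lambda,\mu]\coloneqq\{(s,x)\in S\times A\mid\lambda(s)\le x\le\mu(s)\}
\]
is a lattice under the product order, with
\begin{equation}\label{E:ops}
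\begin{aligned}
(s,x)\vee(t,y)&=(s\vee t,\ x\vee y\vee\lambda(s\vee t)),\\
(s,x)\wedge(t,y)&=(s\wedge t,\ x\wedge y\wedge\mu(s\wedge t)).
\end{aligned}
\end{equation}
Its projection onto $S$ is a homomorphism with fibres isomorphic to $[\lambda(s),\mu(s)]$.
\end{lemma}
\begin{proof}
Both right-hand sides belong to $S[\lambda,\mu]$. Any common upper bound $(r,z)$ of $(s,x)$ and $(t,y)$ satisfies $z\ge\lambda(r)\ge\lambda(s\vee t)$. This gives the first formula, and the second is dual.
\end{proof}

If $A=\two$, then $S[\lambda,\mu]$ is isomorphic to the doubling $S[C]$, where $C=\{s\mid\lambda(s)<\mu(s)\}$.

\begin{lemma}\label{L:double}
Let $C$ be a convex subset and $J$ an ideal of a lattice $S$.
\begin{itemize}
\item[(a)] If $h\colon E\to S$ is a homomorphism, then $E[h^{-1}(C)]$ embeds into $E\times S[C]$. If $h$ is injective, it embeds into $S[C]$.
\item[(b)] If $S$ is a gluing of $I$ and $F$, then $S[C]$ is a gluing of $I[C\cap I]$ and $F[C\cap F]$.
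\item[(c)] If $C$ is an upper set, then $S[C\cap J]$ embeds into $S[C\cup(S\setminus J)]$.
\item[(d)] If $C$ is a lower set, then $S[C\cap J]$ embeds into $S[C]$. In particular, $S[J]$ embeds into $S\times\two$.
\end{itemize}
\end{lemma}
\begin{proof}
The lattice $E[h^{-1}(C)]$ is the pullback of $h$ and the projection $S[C]\to S$, which gives (a). For (b), take the preimages of $I$ and $F$. The map $\kappa\coloneqq\chi_{S\setminus J}$ preserves joins. So by~\eqref{E:ops}, $S[\lambda\vee\kappa,\mu]$ is a sublattice of $S[\lambda,\mu]$ whenever $\kappa\le\mu$. For (c) take $\lambda=0$ and $\mu=\chi_C\vee\kappa$. For (d) take $\lambda=\chi_{S\setminus C}$ and $\mu=1$.
\end{proof}

\begin{corollary}\label{C:upper}
If $\mcW\neq\mcL$, then there are a finite lattice $P\in\mcW$ and an upper set $Z$ of $P$ such that $P[Z]\notin\mcW$.
\end{corollary}
\begin{proof}
By Theorem~\ref{T:Day}, doubling some interval $[u,v]$ of some finite $P\in\mcW$ leads out of $\mcW$. Apply Lemma~\ref{L:double}(c) with $C=[u,1]$ and $J=[0,v]$.
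\end{proof}

\section{A necessary and sufficient condition for $\mcV\circ\mcW$ to be a variety}\label{S:main}

Since $\mcV\circ\mcL=\mcL$, only the case $\mcW\neq\mcL$ needs attention. A $\mcW$-glued sum may lie in $\mcV\circ\mcW$, even in $\mcW$, without lying in $\mcV$. To prove necessity, we attach a lattice below it and another above it. Together they force the replica congruence to collapse the sum, while the whole lattice stays in $\mcV\cdot\mcW$.

\begin{theorem}\label{T:main}
Let $\mcV$ and $\mcW$ be varieties of lattices with $\mcW\neq\mcL$. Then the following are equivalent.
\begin{itemize}
\item[(a)] The product $\mcV\circ\mcW$ is a variety.
\item[(b)] Every $\mcW$-glued sum of $\mcV$-lattices belongs to $\mcV$.
\item[(c)] Every short $\mcW$-glued sum of $\mcV$-lattices belongs to $\mcV$.
\end{itemize}
\end{theorem}
\begin{proof}
Conditions (b) and (c) are equivalent by Lemma~\ref{L:basic}(a) and Proposition~\ref{P:short}. The rest of the argument has three steps.

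\smallskip
\textbf{A}. \emph{Condition (b) implies (a).}

\smallskip
Let $G\in\mcV\cdot\mcW$, and choose a $(\mcV,\mcW)$-cover $(G_s)_{s\in S}$ of $G$. The transitive closure $\theta$ of $\sim$ is a congruence, and $G/\theta\in\mcW$ by Lemma~\ref{L:basic}(c). A $\theta$-class is a union of blocks. By~\eqref{E:cover} their indices form a sublattice of $S$, so these blocks form a connected $(\mcV,\mcW)$-cover of the class. By (b), the class belongs to $\mcV$. Hence $G\in\mcV\circ\mcW$.

\smallskip
\textbf{B}. \emph{Let $(G_s)_{s\in S}$ be a $(\mcV,\mcW)$-cover of $G$, with $G$ and $S$ bounded, and let $c\in G_0$. Then $G$ is a filter of a bounded lattice $G'$ whose $\mcW$-replica congruence identifies $0_G$ and $c$. Moreover, $G'$ has a $(\mcV,\mcW)$-cover with a bounded index lattice and with top block $G_1$.}

\smallskip
We may assume that $c\neq0$. Take $P$ and $Z$ from Corollary~\ref{C:upper}, and note that $1\in Z$. Define an order-preserving map $\mu\colon P\to G$ by
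\[
\mu(p)\coloneqq
\begin{cases}
1&\text{if $p=1$,}\\
c&\text{if $p\in Z\setminus\{1\}$,}\\
0&\text{if $p\notin Z$.}
\end{cases}
\]
Let $G'\coloneqq P[0,\mu]$, and identify $G$ with the filter $\{1\}\times G$. The set
\[
S'\coloneqq\{(p,s)\in P\times S\mid p=1\text{ or }s=0\}
\]
is a bounded sublattice of $P\times S$, so $S'\in\mcW$. For $(p,s)\in S'$ put
\[
G'_{(p,s)}\coloneqq\{(p,x)\in G'\mid x\in G_s\}.
\]
Since $[0,c]\subseteq G_0$, these sets are nonempty and their union is $G'$. By~\eqref{E:ops}, condition~\eqref{E:cover} holds for all joins, and for meets of two elements of $\{1\}\times G$. Consider a meet of elements of $G'_{(p,s)}$ and $G'_{(q,t)}$ with $p\wedge q\neq1$. Then $s\wedge t=0$. The second coordinate of the meet is at most $\mu(p\wedge q)\le c$, so it lies in $G_0$, as required. Thus we have an $S'$-cover of $G'$. Each of its blocks embeds into some $G_s$, and so belongs to $\mcV$.

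Let $\varrho$ be the $\mcW$-replica congruence of $G'$. By~\eqref{E:ops}, the set $(P\times\{0\})\cup(Z\times\{c\})$ is a sublattice of $G'$ isomorphic to $P[Z]$. As $P[Z]\notin\mcW$, the congruence $\varrho$ identifies two distinct elements of this set. As $P\in\mcW$, they have the same projection to $P$. Hence they are $(z,0)$ and $(z,c)$ for some $z\in Z$. Joining both with $(1,0)$ gives $(1,0)\mathrel\varrho(1,c)$.

\smallskip
\textbf{C}. \emph{Condition (a) implies (c).}

\smallskip
Let $G$ have a short $(\mcV,\mcW)$-cover, and let $c\in G_0\cap G_1$. Form $G'$ as in \textbf{B}. Then $1_G$ is the greatest element of $G'$, and $c$ lies in the top block. Since \textbf{B} also holds for the duals of $\mcV$ and $\mcW$, we may apply its dual to $G'$ and $c$. We obtain a lattice $G''\supseteq G'$ with a $(\mcV,\mcW)$-cover, whose $\mcW$-replica congruence identifies $c$ and $1_G$. This congruence contains that of $G'$, so it also identifies $0_G$ and $c$. Thus $G$ lies in one of its classes. By Lemma~\ref{L:H} and (a), $G''\in\mcV\cdot\mcW=\mcV\circ\mcW$. Now~\eqref{E:prod} gives $G\in\mcV$.
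\end{proof}

\section{Consequences and examples}\label{S:cons}

Condition (b) of Theorem~\ref{T:main} becomes weaker as $\mcW$ decreases. This gives the following corollary, which includes the converse of Theorem~\ref{T:GK}.

\begin{corollary}\label{C:mono}
Let $\mcW$ be proper, and let $\mcV\circ\mcW$ be a variety. Then $\mcV\circ\mcW'$ is a variety for every $\mcW'\subseteq\mcW$, and $\mcV$ is closed under gluing.
\end{corollary}

At the other extreme, a single product decides whether $\mcV$ works with all second factors.

\begin{theorem}\label{T:square}
For a variety $\mcV$, the following are equivalent.
\begin{itemize}
\item[(a)] $\mcV\circ\mcW$ is a variety for every variety $\mcW$.
\item[(b)] $\mcV\circ\mcV$ is a variety.
\item[(c)] $\mcV$ contains all $\mcL$-glued sums of $\mcV$-lattices.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{T:main}, only (b)$\Rightarrow$(c) needs proof, and we may assume that $\mcV\neq\mcL$. Let $G$ have a short $(\mcV,\mcL)$-cover with $c\in G_0\cap G_1$. The interval $[c,1]$ is contained in $G_1$, so it belongs to $\mcV$. For $s\in[c,1]$ put
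\[
H_s\coloneqq\{x\in G\mid x\le s\text{ and }x\sim s\}.
\]
These sets satisfy~\eqref{E:cover}. Moreover $s\in H_s$, $x\in H_{x\vee c}$ for all $x\in G$, and $c\in H_c\cap H_1$. If $x_1,\dots,x_k\in H_s$, then $\bigwedge x_i\sim s$, so all $x_i$ lie in one block of the given cover. Hence $H_s\in\mcV$. Thus $(H_s)$ is a short $(\mcV,\mcV)$-cover, and $G\in\mcV$ by (b) and Theorem~\ref{T:main}. Proposition~\ref{P:short} now gives (c).
\end{proof}

The next two propositions supply varieties that satisfy these conditions.

\begin{proposition}\label{P:mod}
Every $\mcL$-glued sum of modular lattices is modular.
\end{proposition}
\begin{proof}
\textbf{A}. \emph{If $y\wedge z\sim y$, then $t\mapsto t\vee z$ and $t\mapsto t\wedge y$ are mutually inverse maps between $[y\wedge z,y]$ and $[z,y\vee z]$.}

\smallskip
Use induction on the length of a path $y\wedge z=z_0\le\dots\le z_n=z$. The case $n=0$ is trivial. Otherwise put $y'\coloneqq y\vee z_1$ and $k\coloneqq y'\wedge z$. Then $z_0\sim y'$, so $[z_0,y']$ is modular. Since $y\wedge k=z_0$ and $y\vee k=y'$, the maps $t\mapsto t\vee k$ and $t\mapsto t\wedge y$ are mutually inverse between $[z_0,y]$ and $[k,y']$. Also $k\sim y'$, and $k\vee z_1,\dots,k\vee z_n$ is a shorter path from $k$ to $z$. So the claim holds for the pair $y',z$. Composing the maps gives it for $y,z$.

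\smallskip
\textbf{B}. \emph{If $u\le v$, $u\wedge w=v\wedge w$ and $u\vee w=v\vee w$, then $u=v$.}

\smallskip
Use induction on the length of a path $u\wedge w=w_0\le\dots\le w_n=w$. Again $n=0$ is trivial. Otherwise put $w'\coloneqq(v\vee w_1)\wedge w$. Then $w_1\le w'$ and
\[
w'\wedge v=w_0=(v\vee w_0)\wedge w\sim w'.
\]
Since $w'\vee v=w_1\vee v$, step \textbf{A} for the pair $w',v$ gives $w'=w_1$. Thus $u\vee w_1$ and $v\vee w_1$ both have meet $w_1$ with $w$, and they have the same join with $w$. By induction they are equal. Hence $v\in[u,u\vee w_1]$. Since $u\wedge w_1=v\wedge w_1$, step \textbf{A} for the pair $w_1,u$ gives $u=v$.
\end{proof}

\begin{proposition}\label{P:simple}
Let $\mcV\subseteq\mcM$, and let $G$ be an $\mcL$-glued sum of $\mcV$-lattices. Then every finite simple complemented sublattice $P$ of $G$ belongs to $\mcV$.
\end{proposition}
\begin{proof}
By Proposition~\ref{P:mod}, $G$ is modular. Let $o$ be the least element of $P$, and let $J\coloneqq\{t\ge o\mid t\sim o\}$. This is a directed union of intervals belonging to $\mcV$. Hence $J$ belongs to $\mcV$, and so does its ideal lattice. The map $f(x)\coloneqq J\cap[o,x]$ from $P$ to this ideal lattice preserves meets. It is not constant, by Lemma~\ref{L:basic}(b). Since $P$ is simple, it remains to show that $f(x\vee y)\subseteq f(x)\vee f(y)$.

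As $P$ is relatively complemented, we may decrease $y$ and assume that $x\wedge y=o$. For $t\in f(x\vee y)$, put $x'\coloneqq x\wedge(t\vee y)$ and $y'\coloneqq y\wedge(t\vee x)$. From $t\sim o$ we get $x'\in f(x)$ and $y'\in f(y)$. By modularity,
\[
x'\vee y'=(x\vee y)\wedge(t\vee x)\wedge(t\vee y)\ge t.\qedhere
\]
\end{proof}

\begin{corollary}\label{C:always}
There are $2^{\aleph_0}$ varieties $\mcV\subseteq\mcM$ such that $\mcV\circ\mcW$ is a variety for every $\mcW$. They include $\mcD$ and $\mcM$.
\end{corollary}
\begin{proof}
Condition (c) of Theorem~\ref{T:square} holds for $\mcM$ by Proposition~\ref{P:mod}. It then holds for $\mcD$ by Proposition~\ref{P:simple} with $P=M_3$. For a set $\Pi$ of primes, let $\mcV_\Pi$ be the class of modular lattices into which no $P_p$ with $p\in\Pi$ embeds. Each $P_p$ is finite, simple and, by Theorem~\ref{T:proj}, projective. So $\mcV_\Pi$ is a variety, and it satisfies (c) by the same two propositions. Finally, $P_q\in\mcV_\Pi$ exactly when $q\notin\Pi$.
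\end{proof}

Closure under ordinary gluing is not sufficient in general.

\begin{example}
Let $\mcK$ be the class of modular lattices in which the interval $[o,i]$ spanned by any diamond $\{o,a,b,c,i\}$ belongs to $\HSP(M_3)$. In a modular lattice, the nontrivial intervals between the lower and upper medians $m_*$ and $m^*$ of three elements are exactly the intervals spanned by diamonds. So $\mcK$ is a variety. It is defined within $\mcM$ by the identities of $M_3$ with each variable $t$ replaced by $(t\vee m_*)\wedge m^*$. We claim that for $\mcW\neq\mcL$,
\[
\mcK\circ\mcW\text{ is a variety}\iff M_3\notin\mcW.
\]

Let $M_3\notin\mcW$, and consider a diamond in a $\mcW$-glued sum of $\mcK$-lattices. By Lemma~\ref{L:basic}, some block contains a covering pair of the diamond. Up to symmetry and duality, $o\sim a$. Then $b\sim i$ and $c\sim i$, whence $o=b\wedge c\sim i$. So $[o,i]$ lies in a block, and belongs to $\HSP(M_3)$. The sum is modular by Proposition~\ref{P:mod}, so it belongs to $\mcK$.

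For the converse, let $G$ be the subgroup lattice of $A=\mathbb{Z}_4^2$. Let $S\coloneqq[2A,A]\cong M_3$, and $G_s\coloneqq[2s,s]$ for $s\in S$. These five diamonds satisfy~\eqref{E:cover} and contain $2A$, and $x\in G_{x+2A}$ for each $x$. So they form a short cover. Every covering pair $x<y$ lies in $G_{y+2A}$, and each middle block shares a covering pair with both the bottom and the top block. Hence $G$ is simple, and $G\notin\HSP(M_3)$ by J\'onsson's Lemma. The two axes and the diagonal of $A$ form a diamond spanning $G$, so $G\notin\mcK$. The claim now follows from Theorem~\ref{T:main}.
\end{example}

We turn to decidability.

\begin{lemma}\label{L:snake}
Let $F$ be a modular lattice of finite length, and let $\mcU$ be a variety with $F\notin\mcU$. Then some lattice $F^*$, obtained by repeated gluing from a quotient of $F$ and copies of $M_3$, lies outside $\mcU\vee\HSP(F\times M_3)$.
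\end{lemma}
\begin{proof}
Since $F$ is a subdirect product of simple lattices, it has a simple quotient $F'\notin\mcU$. Gluing $M_3$ on top of a simple lattice of finite length, over a two-element interval, gives a simple lattice of greater length. In this way we obtain a simple lattice $F^*\supseteq F'$ longer than $F\times M_3$. By J\'onsson's Lemma, a simple member of $\mcU\vee\HSP(F\times M_3)$ either lies in $\mcU$ or is no longer than $F\times M_3$.
\end{proof}

For an identity $\delta$, let $\mcM_\delta$ be the variety of modular lattices satisfying $\delta$.

\begin{theorem}\label{T:undec}
Let $\mcW$ be any proper variety, for instance $\mcD$. No algorithm decides, given a lattice identity $\delta$, whether $\mcM_\delta\circ\mcW$ is a variety.
\end{theorem}
\begin{proof}
Take $F$ and $\varepsilon_n$ from Theorem~\ref{T:Freese}. We claim that $\varepsilon_n$ fails in $\mcM$ if and only if there is an identity $\delta$ of $\mcM_{\varepsilon_n}$ for which $\mcM_\delta\circ\mcW$ is not a variety.

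If $\varepsilon_n$ holds in $\mcM$, then $\mcM_\delta=\mcM$ for every such $\delta$, and Corollary~\ref{C:always} applies. Otherwise $F\notin\mcM_{\varepsilon_n}$. By Lemma~\ref{L:snake}, some identity $\delta$ holds in $\mcM_{\varepsilon_n}$, in $F$ and in $M_3$, but fails in $F^*$. Then $\mcM_\delta$ is not closed under gluing, so $\mcM_\delta\circ\mcW$ is not a variety by Corollary~\ref{C:mono}. This proves the claim.

The identities of $\mcM_{\varepsilon_n}$ can be enumerated effectively from $n$. So an algorithm as in the statement would make $\{n\mid\mcM\not\models\varepsilon_n\}$ recursively enumerable. Its complement is also recursively enumerable, which contradicts Theorem~\ref{T:Freese}.
\end{proof}

\section{Nonmodular varieties}\label{S:nonmod}

All the first factors found above are modular. By Corollary~\ref{C:mono}, the following theorem explains why.

\begin{theorem}[cf.~\cite{Ha88}]\label{T:nonmod}
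If $\mcV$ contains $N_5$ and is closed under gluing, then $\mcV=\mcL$.
\end{theorem}
\begin{proof}
For $m,r\ge1$, let $X_{m,r}$ be the lattice $\two^m\times\two^r$ with the single element $(1,0)$ doubled. Thus $X_{1,1}=N_5$, and $X_{r,m}$ is the dual of $X_{m,r}$. Let $Y_n\coloneqq\two^n[\two^n\setminus\{1\}]$. An \emph{$m$-filter} of a lattice $E$ will mean the preimage of $1$ under a homomorphism $E\to\two^m$. An \emph{$r$-ideal} is defined dually. For an $m$-filter $U$ and an $r$-ideal $J$, Lemma~\ref{L:double}(a) shows that
\begin{equation}\label{E:X}
E[U\cap J]\ \text{ embeds into }\ E\times X_{m,r}.
\end{equation}

\smallskip
\textbf{A}. \emph{If $Y_{m+1}\in\mcV$, then $X_{m,r}\in\mcV$ for all $r$.}

\smallskip
Let $E\coloneqq\{0,\dots,r\}^m\times\two^r$, and consider the lower set
\[
C\coloneqq\{(d,z)\in E\mid z_i=0\text{ for all }i\le\min\nolimits_j d_j\}.
\]
On the sublattice $\{0,r\}^m\times\two^r$, this condition says that $z=0$ or $d\neq(r,\dots,r)$. By Lemma~\ref{L:double}(a) and the dual of Lemma~\ref{L:double}(c), $X_{m,r}$ embeds into $E[C]$.

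The lattice $E$ arises by repeated gluing from the intervals $Q=\prod_j\{k_j-1,k_j\}\times\two^r$. By Lemma~\ref{L:double}(b), it suffices to show that $Q[C\cap Q]\in\mcV$. Let $k\coloneqq\min_jk_j$. Then $C\cap Q=J\setminus U$. Here $J$ is the ideal of $Q$ on which $z_i=0$ for all $i<k$, and $U$ is the $(m+1)$-filter on which $z_k=1$ and all $d_j\ge k$. By Lemma~\ref{L:double}(d) and (a), $Q[J\setminus U]$ embeds into $Q[Q\setminus U]$, and hence into $Q\times Y_{m+1}$.

\smallskip
\textbf{B}. \emph{Let $E\in\mcV\cap\mcB$, let $u\in E$, and let $J$ be an ideal of $E$. There are $F\in\mcV\cap\mcB$, a homomorphism $g\colon F\to E$, and an $m$-filter $U$ of $F$ for some $m$, such that $F[U\cap g^{-1}(J)]\in\mcV$ implies $E[[u,1]\cap J]\in\mcV$.}

\smallskip
If $u=0$, take $F=U=E$. Otherwise choose a maximal chain $0=p_0<\dots<p_m=u$ in $[0,u]$. For $1\le k\le m$ put
\[
F_k\coloneqq\{x\in E^m\mid x_1\le\dots\le x_m,\ \ x_t\ge p_{t-1}\text{ for }t\le k\}.
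\]
These lattices belong to $\mcV\cap\mcB$. Let $F\coloneqq F_m$, $g(x)\coloneqq x_1$, and
\[
U\coloneqq\{x\in F\mid x_t\ge p_t\text{ for all }t\},\qquad C\coloneqq U\cap g^{-1}(J).
\]
By~\eqref{E:prime}, $U$ is an $m$-filter of $F$. Also by~\eqref{E:prime}, $I_k\coloneqq\{x\in F_k\mid x_k\not\ge p_k\}$ is an ideal of $F_k$, and it is disjoint from $C$. For $k<m$, the lattice $F_k$ is the union of $I_k$ and the filter $F_{k+1}$, and both contain $(p_0,\dots,p_{m-1})$. So $F_k[C]$ is a gluing of $I_k$ and $F_{k+1}[C]$. Hence $F[C]\in\mcV$ implies $F_1[C]\in\mcV$. The preimage of $C$ under the diagonal embedding $E\to F_1$ is $[u,1]\cap J$, so Lemma~\ref{L:double}(a) completes this step.

\smallskip
For $n\ge2$ and $0\le N\le\infty$, let $H_{n,N}$ be the set of pairs $(X,k)$ with $X\subseteq\mathbb{Z}_n$ and $0\le k\le N$, such that $k=N$ or $(k\bmod n)\notin X$. It is a lattice under the product order. Meets are componentwise. A join is formed componentwise, after which $k$ is raised to the first admissible value. We have $H_{n,0}\cong\two^n$. For finite $N$, the map $(X,k)\mapsto(X,\min(k,N))$ identifies $H_{n,N+1}$ with the doubling
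\begin{equation}\label{E:H}
H_{n,N}[U\cap J],\quad\text{where } U=\{(X,k)\mid k=N\},\ \ J=\{(X,k)\mid(N\bmod n)\notin X\}.
\end{equation}
Here $U$ is a principal filter and $J$ is a $1$-ideal. In particular, $H_{n,N}\in\mcB$.

\smallskip
\textbf{C}. \emph{If $H_{n,N}\in\mcV$ for all finite $N$, then $Y_n\in\mcV$.}

\smallskip
The maps $(X,k)\mapsto(X,\min(k,N))$ are homomorphisms $H_{n,\infty}\to H_{n,N}$ that separate points. So $H_{n,\infty}\in\mcV$. A join of $(X,k)$ and $(X',k')$ with $k,k'$ finite has second coordinate $\infty$ exactly when $X\cup X'=\mathbb{Z}_n$. Therefore $(X,k)\mapsto(X,\chi_{\{\infty\}}(k))$ is a homomorphism onto $Y_n$.

\smallskip
\textbf{D}. \emph{We have $H_{2,N}\in\mcV$ for all finite $N$.}

\smallskip
Assume that $E\coloneqq H_{2,N}\in\mcV$, and take $U$ and $J$ as in~\eqref{E:H}. The filter $K\coloneqq E\setminus J$ is a chain. Let $E^*\subseteq E\times\two$ be the gluing of $E\times\{0\}$ and $K\times\two$. The map $x\mapsto(x,\chi_K(x))$ embeds $E$ into $E^*$, and the preimage of $U\times\{0\}$ is $U\cap J$. So $H_{2,N+1}$ embeds into a gluing of $E[U]$ and $(K\times\two)[(U\cap K)\times\{0\}]$. The first of these embeds into $E\times\two$ by the dual of Lemma~\ref{L:double}(d). The second embeds into $K\times\two\times N_5$ by~\eqref{E:X}. Hence $H_{2,N+1}\in\mcV$.

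\smallskip
\textbf{E}. \emph{We have $\mcV=\mcL$.}

\smallskip
By \textbf{D}, \textbf{C} and \textbf{A}, all $X_{1,r}$ belong to $\mcV$. The same holds for the dual of $\mcV$, so all $X_{m,1}$ belong to $\mcV$. A preimage of a $1$-ideal is a $1$-ideal. Hence \textbf{B}, \eqref{E:X} and~\eqref{E:H} give $H_{n,N}\in\mcV$ for all $n$, by induction on $N$. By \textbf{C} and \textbf{A}, all $X_{m,r}$ belong to $\mcV$.

Now consider the doubling of an arbitrary interval in a member of $\mcV\cap\mcB$. Applying \textbf{B} and then its dual, we reduce to doubling the intersection of an $m$-filter and an $r$-ideal in a member of $\mcV$. By~\eqref{E:X}, the result lies in $\mcV$. Thus $\mcB\subseteq\mcV$, and $\mcV=\mcL$ by Theorem~\ref{T:Day}.
\end{proof}

\begin{corollary}
Let $\mcV$ and $\mcW$ be proper varieties. Then $\mcV\circ\mcW$ is a variety if and only if $\mcV$ is modular and contains all short $\mcW$-glued sums of its members. If $\mcV$ is generated by a lattice of finite length, this happens exactly when $\mcV=\mcD$.
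\end{corollary}
\begin{proof}
The first statement combines Theorem~\ref{T:main}, Corollary~\ref{C:mono} and Theorem~\ref{T:nonmod}. A modular nondistributive lattice $F$ of finite length contains $M_3$. By Lemma~\ref{L:snake} with $\mcU$ trivial, $\HSP(F)$ is then not closed under gluing. The case $\mcV=\mcD$ is part of Corollary~\ref{C:always}.
\end{proof}

\section{Unique factorization}\label{S:free}

We now consider the operation $\mcV\cdot\mcW$, which is defined for all pairs of varieties. A proper variety is \emph{indecomposable} if it is not of the form $\mcV\cdot\mcW$ with $\mcV$ and $\mcW$ proper. We begin by recovering the first factor of a product, and then the second.

\begin{lemma}\label{L:first}
Let $\mcW'$ be nontrivial. If $\mcV'\cdot\mcW'\subseteq\mcV\cdot\mcW$ and $\mcV'\cdot\mcW'\not\subseteq\mcW$, then $\mcV'\subseteq\mcV$.
\end{lemma}
\begin{proof}
There is a lattice $K\notin\mcW$ with a homomorphism onto some $S\in\mcW'$ whose fibres $K_s$ belong to $\mcV'$. Choose $a<b$ in $K$ with $(a,b)\in\varrho^0_\mcW$. Let $A$ be any bounded member of $\mcV'$. Define $\varphi\colon K\to A$ by $\varphi(x)=0$ for $x\le a$, and $\varphi(x)=1$ otherwise. This map preserves joins. Let $G\coloneqq(K\times\two)[\lambda,\mu]$, where
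\[
\lambda(x,0)=\mu(x,0)=\lambda(x,1)=\varphi(x),\qquad\mu(x,1)=1.
\]
Then $G$ maps onto $S\times\two\in\mcW'$. The fibre over $(s,0)$ is isomorphic to $K_s$. By~\eqref{E:ops}, the fibre over $(s,1)$ embeds into $K_s\times A$. Hence $G\in\mcV'\circ\mcW'$, and so $G$ has a $(\mcV,\mcW)$-cover.

The map $x\mapsto(x,0,\varphi(x))$ embeds $K$ into $G$. By Lemma~\ref{L:basic}(c), $(a,0,0)\sim(b,0,1)$. Joining with $(a,1,0)$ gives $(a,1,0)\sim(b,1,1)$. The interval between these two elements lies in a block and contains $\{(a,1)\}\times A$. Therefore $A\in\mcV$.
\end{proof}

\begin{lemma}\label{L:second}
Let $\mcV\neq\mcL$. If $\mcV\cdot\mcW'\subseteq\mcV\cdot\mcW$, then $\mcW'\subseteq\mcW$.
\end{lemma}
\begin{proof}
Let $B$ be a smallest member of $\mcB\setminus\mcV$. By~\eqref{E:prime}, it maps onto $\two$. The fibres $[0,b]$ and $[a,1]$ are smaller members of $\mcB$, so they belong to $\mcV$.

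Suppose that some member of $\mcW'$ is not in $\mcW$. Its third power $S$ contains a chain $s_0<s_1<s_2<s_3$ with $(s_0,s_3)\in\varrho^0_\mcW$. For $s\in S$, let $h(s)$ be the largest $i$ with $s_i\le s$, or $0$ if there is none. Define order-preserving maps $\lambda,\mu\colon S\to B$ by the table
\[
\begin{array}{c|cccc}
h(s)&0&1&2&3\\
\hline
\lambda(s)&0&0&a&1\\
\mu(s)&0&b&1&1
\end{array}
\]
Then $G\coloneqq S[\lambda,\mu]$ belongs to $\mcV\circ\mcW'$, and so has a $(\mcV,\mcW)$-cover. Write $s_0=p(\mathbf d)$ and $s_3=q(\mathbf d)$ with $\mcW\models p=q$, and lift $\mathbf d$ to $G$. The fibres over $s_0$ and $s_3$ are singletons, so the lifted values are $(s_0,0)$ and $(s_3,1)$. By Lemma~\ref{L:basic}, the interval between them belongs to $\mcV$. But this interval contains the preimage of $\{s_1,s_2\}$, which is a sublattice isomorphic to $B$. This is a contradiction.
\end{proof}

For $\mcV\neq\mcL$, let $\nu(\mcV)$ be the least size of a member of $\mcB\setminus\mcV$.

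\begin{lemma}\label{L:rank}
If $\mcV$ and $\mcW$ are proper, then so is $\mcV\cdot\mcW$, and $\nu(\mcV\cdot\mcW)$ exceeds both $\nu(\mcV)$ and $\nu(\mcW)$.
\end{lemma}
\begin{proof}
Lemma~\ref{L:second} with $\mcW'=\mcL$ shows that $\mcV\cdot\mcW\neq\mcL$. Let $B\in\mcB$ be nontrivial. If $|B|\le\nu(\mcV)$, then the fibres of a homomorphism of $B$ onto $\two$ lie in $\mcV$, so $B\in\mcV\circ\mcD$. If $|B|\le\nu(\mcW)$, then $B$ is a doubling of a smaller member of $\mcB$, which lies in $\mcW$. So $B\in\mcD\circ\mcW$. In both cases $B\in\mcV\cdot\mcW$.
\end{proof}

\begin{theorem}\label{T:free}
Under the operation $\mcV\cdot\mcW$, the proper varieties of lattices form an absolutely free groupoid of rank $2^{\aleph_0}$. That is, every proper variety is a finite product of indecomposable varieties, and the factors, their order and their bracketing are uniquely determined.
\end{theorem}
\begin{proof}
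By Lemma~\ref{L:rank}, the proper varieties form a groupoid. Induction on $\nu$ shows that the indecomposable ones generate it. Suppose that $\mcV\cdot\mcW=\mcV'\cdot\mcW'$, with all four factors proper. By Lemma~\ref{L:rank}, this variety is contained in neither $\mcW$ nor $\mcW'$. Two applications of Lemma~\ref{L:first} give $\mcV=\mcV'$. Two applications of Lemma~\ref{L:second} then give $\mcW=\mcW'$. Uniqueness follows by induction on $\nu$.

Every product of proper varieties contains $N_5\in\mcD\circ\mcD$. Hence every nontrivial modular variety is indecomposable, and by Corollary~\ref{C:always} there are $2^{\aleph_0}$ of these.
\end{proof}

\begin{corollary}
For all proper varieties $\mcU$, $\mcV$ and $\mcW$, one has $(\mcU\cdot\mcV)\cdot\mcW\neq\mcU\cdot(\mcV\cdot\mcW)$. Moreover, $\mcV\cdot\mcW=\mcW\cdot\mcV$ only if $\mcV=\mcW$.
\end{corollary}

\end{document}
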